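\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\dfn}{\textbf}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Subalgebras of Cayley-Dickson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

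\begin{abstract}
Repeated doubling of $\R$ produces the Cayley-Dickson algebras $\C$,
$\HH$, $\OO$, and so on.  We determine which algebras occur inside
them.  A finite-dimensional real algebra embeds in some Cayley-Dickson
algebra if and only if it is flexible, is locally complex, and has a
basis whose structure constants are algebraic numbers.  On the other
hand, each single Cayley-Dickson algebra has only finitely many
subalgebras up to isomorphism.  We deduce that in characteristic zero
the polynomial identities common to all Cayley-Dickson algebras are
exactly the identities of flexible quadratic algebras.
\end{abstract}

\maketitle

\section{Introduction}

The Cayley-Dickson algebra $A_n$ is a real algebra of dimension $2^n$
with an involution.  One starts from $A_0=\R$ and defines
$A_{n+1}=A_n\times A_n$ by the rules
\[
(a,b)(c,d)=(ac-d^*b,\ da+bc^*),\qquad (a,b)^*=(a^*,-b).
\]
The first three steps give $\C$, $\HH$, and $\OO$.  Commutativity,
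associativity, and alternativity are lost along the way, but two
properties survive at every stage.  Each $A_n$ is \dfn{flexible},
meaning that $(xy)x=x(yx)$.  Each $A_n$ is also \dfn{locally complex},
meaning that it is unital and that every non-scalar element generates a
copy of $\C$.

Both properties pass to subalgebras, which we always take to contain
$1$.  They are weak properties: the flexible locally complex algebras of
dimension $m+1$ correspond to arbitrary alternating $3$-forms on $\R^m$.
By contrast, the only subalgebras of $\OO$ are copies of $\R$, $\C$,
$\HH$, and $\OO$, and those of $A_4$ are still very restricted.  One
might therefore expect the doubling formula to impose many further
conditions.  The purpose of this article is to find all of them.  There
turns out to be just one, and it is arithmetic.

\subsection{Statement of results}
Here is the classification.

\begin{thm}\label{thm:main}
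A finite-dimensional real algebra is isomorphic to a subalgebra of some
$A_n$ if and only if it is flexible, is locally complex, and has a basis
whose structure constants are algebraic numbers.
\end{thm}

For example, let $\HH_\lambda$ have basis $1,x,y,z$, with
\[
x^2=y^2=z^2=-1,\quad xy=-yx=\lambda z,\quad yz=-zy=\lambda x,\quad
zx=-xz=\lambda y.
\]
The algebras $\HH_\lambda$ with $\lambda\geq0$ are pairwise
non-isomorphic, and they are all the flexible locally complex algebras
of dimension $4$.  The positive values of $\lambda$ that occur in $A_4$
are $1$ and $\sqrt2$ \cite[Theorem 7.1]{CD}.  The classification problem
for $4$-dimensional subalgebras of the higher $A_n$ was taken up in
\cite[Section 4]{BCDI}, where the square root of every positive integer
was shown to occur.  According to Theorem~\ref{thm:main}, the values
that occur are precisely the algebraic ones.  So $\HH_{1/2}$ and
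$\HH_{\sqrt[3]{2}}$ lie in Cayley-Dickson algebras, while $\HH_\pi$
does not.

The arithmetic condition reflects the fact that a subalgebra of $A_n$
cannot change its isomorphism type when it moves.

\begin{thm}\label{thm:finite}
For each $n$, the algebra $A_n$ has only finitely many subalgebras up to
isomorphism.
\end{thm}

For a field $\kk$, write $A_n(\kk)$ for the result of applying the same
doubling rules to $\kk$.  Recall that a unital algebra is
\dfn{quadratic} if $1$, $x$, and $x^2$ are always linearly dependent.
Over the algebraic numbers, Cayley-Dickson algebras do for flexible
quadratic algebras what matrix algebras do for associative ones.

\begin{thm}\label{thm:Qbar}
Every finite-dimensional flexible quadratic algebra over $\Qbar$ embeds
in $A_n(\Qbar)$ for some $n$.
\end{thm}

Our last result concerns the question of which identities hold at every
stage of the doubling process.  Bremner and Hentzel \cite{BH} showed
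that the multilinear ones of degree at most $5$ hold in all flexible
quadratic algebras.  We remove the restriction on the degree.

\begin{thm}\label{thm:identities}
Let $\kk$ have characteristic zero.  A non-associative polynomial over
$\kk$ is an identity of $A_n(\kk)$ for all $n$ if and only if it is an
identity of every flexible quadratic $\kk$-algebra.
\end{thm}

The technique behind Theorem~\ref{thm:main} comes from the study of
zero-divisors.  Biss, Dugger, and Isaksen \cite{BDI} used the element
$i_n=(0,1)$ as a complex structure on $A_n$, and they produced the
largest possible annihilators by iterating the two maps
$a\mapsto(a,\pm i_na)$.  We iterate the same two maps, but we apply them
to a whole subalgebra.  After $r$ steps a space $W$ of mutually
annihilating elements has turned into $2^r$ copies of itself.  The new
imaginary units act on these copies by operators that can be made to
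commute or anti-commute in any prescribed pattern.

Let $U$ be the imaginary part of the algebra to be embedded.  We look
for an embedding of the form $z+g$, where $z$ takes values among the new
units and $g$ takes values in the copies of $W$.  Once $z$ is fixed, $g$
has to satisfy a linear equation and some quadratic ones.  The quadratic
expressions are additive under orthogonal direct sums of spaces $W$, so
the problem is a convex one.  We solve it by writing down two families
of solutions of the linear equation.

\subsection{Presentation of the paper}
Sections~\ref{sctn:cross} and~\ref{sctn:double} set up the iteration.
Sections~\ref{sctn:patterns}--\ref{sctn:exist} construct the embeddings,
Section~\ref{sctn:rigid} proves the converse, and
Section~\ref{sctn:identities} treats other fields.  Apart from the
basic properties of $A_n$, we use only standard facts, which are stated
where they are needed.

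The closest earlier work is \cite{BCDI}, which develops the elements
$(a,\pm i_na)$ into a splitting of a codimension $4$ subspace of
$A_{n+1}$ and uses it to construct the examples mentioned above.  Chan
and \DJ okovi\'c \cite{CD} classified the subalgebras of $A_4$ up to
conjugacy, apart from the quaternionic ones.  Subalgebras of $A_5$
spanned by standard basis vectors are studied in \cite{Ca}, and
embeddings of one Cayley-Dickson algebra in another are studied in
\cite{Mo}.  Flexibility of $A_n$ is due to Schafer \cite{Sc}, and the
term ``locally complex'' comes from \cite{BSS}.

\section{Cross-products}\label{sctn:cross}

The description of quadratic algebras in this section goes back to
Osborn \cite{Os}.  All fields have characteristic zero.

\begin{defn}
A \dfn{cross space} over $\kk$ is a vector space $V$ with a symmetric
bilinear form and an anti-commutative bilinear product $\times$, such
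that
\[
\varphi(u,v,w)=\ip{u\times v}{w}
\]
is alternating.  An \dfn{embedding} of cross spaces is an injective
linear map that preserves the form and the product.  The unital algebra
$A(V)$ is $\kk\oplus V$, with $uv=-\ip uv+u\times v$ for $u$ and $v$ in
$V$.
\end{defn}

If $V$ is finite-dimensional and the form is nondegenerate, then
$\varphi$ determines the product, and $\varphi$ can be any alternating
$3$-form.

\begin{lemma}\label{lem:osborn}
The flexible quadratic algebras are exactly the algebras $A(V)$.
\end{lemma}

\begin{proof}
It is classical that a quadratic algebra splits as $\kk\oplus V$, where
the subspace $V$ consists of $0$ and the non-scalar elements with scalar
square \cite{Os}.  Write $uv=-b(u,v)+u\times v$ according to this
splitting.  Then $u\times u=0$, and
\[
(uv)u-u(vu)=\big(b(v,u)-b(u,v)\big)u-b(u\times v,u)-b(u,u\times v).
\]
This vanishes identically if and only if $b$ is symmetric and
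$b(u\times v,u)=0$.
\end{proof}

The subalgebras of $A(V)$ are the algebras $A(U)$, where $U\subseteq V$
is closed under $\times$.  Since $V$ is determined intrinsically by
$A(V)$, isomorphisms of these algebras correspond to isomorphisms of
cross spaces.

A real cross space is \dfn{Euclidean} if it is finite-dimensional and
its form is positive-definite.  The Euclidean cross spaces correspond to
the finite-dimensional flexible locally complex algebras.  In particular
$A_n=A(V_n)$, where $V_n$ is the space of imaginary elements with its
standard inner product \cite[Sections 2 and 3]{BDI}.

\begin{defn}
A Euclidean cross space is \dfn{realizable} if it embeds in some $V_n$.
It is \dfn{rational} (respectively \dfn{algebraic}) if the coefficients
of $\varphi$ in some orthonormal basis are rational (respectively
algebraic).  It is \dfn{trivial} if $\varphi=0$.
\end{defn}

Note that $U$ is algebraic if and only if $A(U)$ has a basis with
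algebraic structure constants.  Indeed, such a basis spans a flexible
quadratic algebra over the real algebraic numbers, and both
Lemma~\ref{lem:osborn} and the Gram-Schmidt process apply over that
field.  Thus Theorem~\ref{thm:main} says that a Euclidean cross space is
realizable if and only if it is algebraic.

\section{The split double}\label{sctn:double}

In this section we turn the elements $(a,\pm i_na)$ of
\cite[Theorem 10.2]{BDI} into an operation on cross spaces.
Proposition~\ref{prop:double} is essentially a special case of the
multiplication formulas of \cite[Section 4]{BCDI}.  We include its short
proof.

Let $F_r$ be the algebra of real functions on $\{\pm1\}^r$, where
$\ip f{f'}$ is the mean value of $ff'$.  The square-free monomials in the
coordinates $x_1,\dots,x_r$ form an orthonormal basis, and we call them
simply \dfn{monomials}.  We regard $F_{r-1}$ as a subalgebra of $F_r$.
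Put
\[
(J_lf)(x)=x_l\,f(x_1,\dots,-x_l,\dots,x_r).
\]
The operators $J_l$ are orthogonal, have square $-1$, and commute with
each other.  Also, $J_l$ anti-commutes with multiplication by $x_l$ and
commutes with multiplication by the other coordinates.  Operators on
$F_r$ act on any $F_r\otimes W$ through the first factor.

\begin{defn}\label{defn:double}
The \dfn{split double} of a Euclidean cross space $W$ is the orthogonal
sum $DW=\R t\oplus(F_1\otimes W)$, where $t$ is a unit vector, with
\begin{align*}
t\times(f\otimes w)&=J_1f\otimes w,\\
(f\otimes w)\times(f'\otimes w')&=ff'\otimes(w\times w')
   +\ip{J_1f}{f'}\ip w{w'}\,t.
\end{align*}
\end{defn}

This is a cross space, because $J_1$ is skew and the mean value of
$ff'f''$ is symmetric in the three functions.

\begin{prop}\label{prop:double}
If $W$ is realizable, then so is $DW$.
\end{prop}

\begin{proof}
For any $n$ and any $a,b,c,d$ in $V_n$, the doubling rules give
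$i_{n+1}(c,d)=(d,-c)$ and
\begin{equation}\label{eq:CD}
(a,b)\times(c,d)=(a\times c-b\times d,\ -a\times d-b\times c)
 +\big(\ip bc-\ip ad\big)i_{n+1}.
\end{equation}
Suppose that $W\subseteq V_n$, and write $\iota=i_{n+1}$.  For $a$ and
$b$ in $V_n\subset V_{n+1}$ we have $\iota a=(0,-a)$, and therefore
\[
\iota a\times\iota b=-a\times b,\qquad
a\times\iota b=-\iota(a\times b)+\ip ab\iota,\qquad
\iota\times\iota a=-a.
\]
Define a linear isometry $DW\to V_{n+2}$ by
\[
1\otimes a+x_1\otimes b\mapsto(a,\iota b),\qquad t\mapsto(0,-\iota).
\]
Applying (\ref{eq:CD}) one level higher, we get
\begin{align*}
(a,\iota b)\times(c,\iota d)
 &=\big(a\times c+b\times d,\ \iota(a\times d+b\times c)\big)
   +\big(\ip ad-\ip bc\big)(0,-\iota),\\
(0,-\iota)\times(a,\iota b)&=(-b,\iota a).
\end{align*}
Since $J_11=x_1$ and $J_1x_1=-1$, these are the formulas of
Definition~\ref{defn:double}.
\end{proof}

Under this embedding $(1\pm x_1)\otimes a$ becomes $(a,\pm i_{n+1}a)$.

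Now apply $D$ a total of $r$ times, numbering the new coordinates and
the new unit vectors from the outside in.  We obtain orthogonal
decompositions
\[
D^rW=T_r\oplus(F_r\otimes W),\qquad T_r=\bigoplus_{l=1}^rF_{l-1}\,t_l.
\]
Define a linear map $\rho$ from $T_r$ to the skew operators on $F_r$ by
$\rho(ft_l)=fJ_l$.

\begin{lemma}\label{lem:iterate}
Let $W$ be trivial.  Let $\tau$ belong to $T_r$, and let $v$ and $v'$
belong to $F_r\otimes W$.
\begin{enumerate}
\item If $l<j$, then $ft_l\times f't_j=(fJ_lf')\,t_j$.
\item $\tau\times v=\rho(\tau)v$.
\item $v\times v'$ lies in $T_r$, and
$\ip{v\times v'}{\tau}=\ip{\rho(\tau)v}{v'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on $r$, writing $D^rW=\R t_1\oplus(F_1\otimes D^{r-1}W)$.
In (2) we may take $\tau=ft_l$.  When $l=1$, both (1) and (2) are the
first formula of Definition~\ref{defn:double}.  When $l>1$, the two
factors come from orthogonal summands of $D^{r-1}W$, so the second
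formula has no $t_1$ term.  Then (1) and (2) follow from the induction
hypothesis, because $J_l$ commutes with functions of $x_1$.  The same
formula and induction show that $v\times v'$ lies in $T_r$.  The rest of
(3) follows from (2), since $\varphi$ is alternating.
\end{proof}

\begin{cor}\label{cor:ambient}
If $W$ is trivial, then $D^rW$ is realizable for all $r\geq0$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:double} it is enough to realize trivial spaces
of arbitrarily large dimension.  The space $V_1=\R$ is trivial, and
$D^r\R=T_r\oplus F_r$ is realizable.  Consider the functions supported
on the set where $x_1\cdots x_r=1$.  Each $\rho(\tau)$ takes them to
functions supported on the complementary set.  By
Lemma~\ref{lem:iterate}(3), they form a trivial cross space of dimension
$2^{r-1}$.
\end{proof}

\section{Patterns of commutation}\label{sctn:patterns}

We need a finite pattern of commutation relations that contains every
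small pattern many times over.  It will depend only on an integer
$m\geq2$, which is later the dimension of the space to be realized.  We
refer to the indices $1,\dots,m$ as \dfn{directions}.  Fix a power of
two $d\geq2m+2$, and put $M=8d$ and $R=3+mM^2$.

Let $E$ be a finite-dimensional vector space over $\mathbb F_2$ with a
nondegenerate alternating form $\omega$.  Choose linearly independent,
pairwise orthogonal vectors $v_1,\dots,v_m$, and let $E_0$ be their
span.  Put
\[
\cC_k=\{c\in E:\omega(v_h,c)=\delta_{hk}\text{ for all }h\},\qquad
\eta(c,c')=(-1)^{\omega(c,c')}.
\]
The sets $\cC_k$ are disjoint, and they all have the same size $q$.  We
take $E$ so large that $q>2^{2R+m}$.

\begin{defn}
The elements of $\cC_k$ are the \dfn{classes} of direction $k$.  A list
of classes is \dfn{independent} if it is linearly independent in
$E/E_0$.  Two classes $c$ and $c'$ of the same direction are
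\dfn{linked} if they are independent and $\eta(c,c')=1$.
\end{defn}

No class lies in $E_0$, so a single class is always independent.

\begin{lemma}\label{lem:extend}
Let $c_1,\dots,c_p$ be independent, with $p\leq R$.  For any $k$, and
any prescribed values of $\eta(c_1,c),\dots,\eta(c_p,c)$, there are
exactly $q/2^p$ such classes $c$ in $\cC_k$.  For at least one of them,
$c_1,\dots,c_p,c$ are independent.
\end{lemma}

\begin{proof}
The functionals $\omega(v_h,-)$ and $\omega(c_a,-)$ are linearly
independent, which gives the count.  The span of $E_0$ and the $c_a$ has
only $2^{m+p}<q/2^p$ elements.
\end{proof}

\begin{lemma}\label{lem:links}
\mbox{}
\begin{enumerate}
\item Any two classes in $\cC_k$ are joined by a chain of linked
classes.
\item Let $b$ belong to $\cC_i$, and let $k\neq i$.  Then $\cC_k$ can be
partitioned into linked pairs $(c,c')$ with $\eta(b,c)=1$ and
$\eta(b,c')=-1$.  For each such pair, $b,c,c'$ are independent.
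\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extend}, two independent classes in $\cC_k$ are both
linked to a third.  Given any two classes in $\cC_k$, there is a class in
$\cC_k$ that is independent from each of them, since $q>2^{m+1}$.  This
proves (1).

For (2), the functional $\omega(v_i,-)$ vanishes on $E_0$ and $\cC_k$
but not on $b$.  So adding $b$ to an independent list in $\cC_k$ keeps it
independent.  Form a bipartite graph on $\cC_k$ by joining linked classes
on which $\eta(b,-)$ has opposite signs.  Given $c$, there are $q/4$
classes $c'$ in $\cC_k$ with $\eta(c,c')=1$ and
$\eta(b,c')=-\eta(b,c)$.  Those not linked to $c$ have the form $c+v$,
with $v\in E_0$, $\omega(c,v)=0$, and $\omega(b,v)=1$.  There are
$2^{m-2}$ of these.  Thus the graph is regular of positive degree, and
Hall's theorem provides a perfect matching.
\end{proof}

Let $\xi_0,\xi_1$ be the standard basis of $\R^2$, and define
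\[
J\xi_0=\xi_1,\quad J\xi_1=-\xi_0,\qquad Z\xi_0=\xi_0,\quad Z\xi_1=-\xi_1.
\]
View $S=\R^M$ as a tensor power of $\R^2$.  A \dfn{string} is a tensor
product of copies of $I$, $J$, $Z$, and $JZ$, acting on $S$.  The $M^2$
strings are signed permutation matrices, and they form an orthogonal
basis of all matrices for the form $\tr(Q^TQ')$.  Each string is
symmetric or skew, and any two strings commute or anti-commute.

\begin{defn}
A \dfn{model} is a finite-dimensional inner product space
$\tilde S\supseteq S$, together with an orthogonal operator $Q_\gamma$
on $\tilde S$ for each class $\gamma$, such that
\[
Q_\gamma^2=-1,\qquad
Q_\gamma Q_{\gamma'}=\eta(\gamma,\gamma')\,Q_{\gamma'}Q_\gamma.
\]
\end{defn}

\begin{lemma}\label{lem:model}
Suppose that skew strings are assigned to at most three independent
classes, and that they commute or anti-commute according to $\eta$.
Then there is a model in which these classes act on $S$ by the assigned
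strings, and in which for every direction $h$ and every skew string $Q$
some further class $[h,Q]\in\cC_h$ acts on $S$ by $Q$.
\end{lemma}

We call the classes $[h,Q]$ \dfn{helpers}.

\begin{proof}
There are at most $mM^2$ helpers to choose.  Choose them one at a time by
Lemma~\ref{lem:extend}, keeping the list independent and making $\eta$
agree with the commutation of the strings.  Then treat the remaining
classes one at a time.  To add a class $c$, tensor the current space with
$\R^2$ and let $Q_c=I\otimes J$.  Replace each earlier $Q_\gamma$ by
$Q_\gamma\otimes I$ if $\eta(\gamma,c)=1$, and by $Q_\gamma\otimes Z$
otherwise.  The inclusion $v\mapsto v\otimes\xi_0$ respects all the
earlier operators.
\end{proof}

\section{Cocycles}\label{sctn:cocycles}

Throughout this section and the next, $U$ is a rational Euclidean cross
space of dimension $m\geq2$.  Let $e_1,\dots,e_m$ be an orthonormal basis
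in which $\varphi$ is rational, and let $e_h^*$ be the dual basis.  Our
convention is that $e_i^*\wedge e_k^*$ takes the value $1$ on
$(e_i,e_k)$.  Put $\varphi_h=\varphi(e_h,-,-)$ and
$L_hu=\frac12e_h\times u$.  The $L_h$ are skew rational matrices, and
\begin{equation}\label{eq:L}
L_he_{h'}-L_{h'}e_h=e_h\times e_{h'}.
\end{equation}

Let $\Delta$ be a common denominator for the entries of the $L_h$, and
let $N$ be a large multiple of $12qM^3\Delta$.  Constants implied by the
notation $O(-)$ will not depend on $N$.  Put
\[
N_h=N(N+1)^{h-1},\qquad K_h=\frac{N_h^2}{3q}.
\]
Note that $K_h$ is an even integer.

Give each class of direction $h$ its own set of $K_h$ \dfn{terms}.
Number all the terms $1,\dots,r$ so that the terms of each class are
consecutive and the directions never decrease.  We write $j\in\gamma$ if
$j$ is a term of the class $\gamma$, and we write $\eta_{lj}$ for the
value of $\eta$ on the classes of $l$ and $j$.  Define
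\[
\chi_j=\prod_{l<j,\ \eta_{lj}=-1}x_l,\qquad y_j=\chi_jx_j,\qquad
p_j=\chi_jt_j,\qquad P_j=\rho(p_j)=\chi_jJ_j.
\]
This is a version of the Jordan-Wigner construction \cite{JW}.  The
$P_j$ are orthogonal operators, and
\begin{equation}\label{eq:P}
P_j^2=-1,\qquad P_lP_j=\eta_{lj}P_jP_l.
\end{equation}
The vectors $\chi p_j$, where $\chi$ is a monomial in
$x_1,\dots,x_{j-1}$, form an orthonormal basis of $T_r$.  Let $T'$ be the
span of the $p_j$, and let $T''$ be the span of the other basis vectors.

Define $z\colon U\to T'$ by letting $ze_h$ be $1/N_h$ times the sum of
the $p_j$ of direction $h$.  There are $qK_h=N_h^2/3$ of these, so
$\ip{zu}{zu'}=\frac13\ip u{u'}$.  For $l<j$,
Lemma~\ref{lem:iterate}(1) gives $p_l\times p_j=\eta_{lj}y_lp_j$.
Therefore
\begin{equation}\label{eq:zz}
ze_i\times ze_k=\frac1{N_iN_k}\sum_{l,j}\eta_{lj}\,y_lp_j\qquad(i<k),
\end{equation}
where $l$ runs over the terms of direction $i$ and $j$ over those of
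direction $k$.  This vector lies in $T''$.

\begin{defn}
A \dfn{cocycle of mass} $\nu$ is a linear map
$g\colon U\to F_r\otimes W$, for some trivial Euclidean cross space $W$,
such that
\begin{enumerate}
\item[(C1)] $\rho(zu)\,gu'-\rho(zu')\,gu=g(u\times u')$;
\item[(C2)] $\ip{gu}{gu'}=\nu\ip u{u'}$;
\item[(C3)] the $2$-form $(u,u')\mapsto\ip{gu\times gu'}{p_j}$ depends
only on the class of $j$.
\end{enumerate}
Write $\mu_\gamma(g)$ for the $2$-form belonging to the class $\gamma$,
and $\mu''(g)\in\Lambda^2U^*\otimes T''$ for the $T''$-component of
$gu\times gu'$.  The \dfn{defect} $\partial(g)$ is the family of
$2$-forms
\[
\partial_\gamma(g)=\mu_\gamma(g)-\frac{3\nu}{2N_h}\varphi_h
\qquad(\gamma\in\cC_h).
\]
\end{defn}

\begin{lemma}\label{lem:criterion}
Suppose that $g$ is a cocycle of mass $2/3$, that $\partial(g)=0$, and
that $\mu''(g)(u,u')=-zu\times zu'$.  Then $z+g$ embeds $U$ in $D^rW$,
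and so $U$ is realizable.
\end{lemma}

\begin{proof}
The map $z+g$ is an isometry by (C2).  Since the defect vanishes,
$\mu_\gamma(g)=\varphi_h/N_h$ for $\gamma\in\cC_h$.  So the
$T'$-component of $gu\times gu'$ is
$\sum_h\varphi_h(u,u')\,ze_h=z(u\times u')$.  Hence
$zu\times zu'+gu\times gu'=z(u\times u')$.  By Lemma~\ref{lem:iterate}(2)
and (C1), we also have $zu\times gu'+gu\times zu'=g(u\times u')$.  Add
these two equations and apply Corollary~\ref{cor:ambient}.
\end{proof}

Given finitely many maps $g_a\colon U\to F_r\otimes W_a$ and weights
$w_a\geq0$, their \dfn{weighted sum} is the map
$g=\bigoplus\sqrt{w_a}\,g_a$ into $F_r\otimes\bigoplus W_a$.  By
Lemma~\ref{lem:iterate}(3),
\[
gu\times gu'=\sum w_a\,(g_au\times g_au'),\qquad
\ip{gu}{gu'}=\sum w_a\ip{g_au}{g_au'}.
\]
Each of (C1), (C2), and (C3) is preserved, and for cocycles the mass,
$\mu''$, and $\partial$ are linear in the weights.  When the weights are
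equal and add up to $1$, we call $g$ the \dfn{average} of the $g_a$.

Let $Y$ be the space of families of $2$-forms $(\alpha_\gamma)$ on $U$,
indexed by the classes, such that
$\sum_{\gamma\in\cC_h}\alpha_\gamma=0$ for each $h$.  This space does not
depend on $N$.  Fix an inner product on the space of all families.

\begin{lemma}\label{lem:defect}
If $g$ is a cocycle of mass $\nu$, then $\partial(g)$ lies in $Y$ and has
norm $O(\nu)$.
\end{lemma}

\begin{proof}
We argue as in the uniqueness proof for the Levi-Civita connection.  The
expression
\[
\ip{\rho(zu)gv}{gw}-\tfrac\nu2\varphi(u,v,w)
\]
is skew in $v$ and $w$.  By (C1) and (C2), it is symmetric in $u$ and
$v$.  A trilinear form with both properties is zero.  Taking $u=e_h$
gives
\[
\frac{K_h}{N_h}\sum_{\gamma\in\cC_h}\mu_\gamma(g)=\frac\nu2\varphi_h.
\]
Since $K_h/N_h=N_h/(3q)$, this is the first claim.  For the second, $P_j$
is orthogonal, so $|\ip{P_jgu}{gu'}|\leq\nu$ for unit vectors $u$ and
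$u'$.
\end{proof}

\section{Constructions of cocycles}\label{sctn:construct}

We will obtain cocycles by carrying models into $F_r\otimes\tilde S$,
where $\tilde S$ is regarded as a trivial cross space.

\begin{lemma}\label{lem:transfer}
Fix a model and a vector of signs $\epsilon\in\{\pm1\}^r$.  There is a
linear isometry $\Psi_\epsilon\colon\tilde S\to F_r\otimes\tilde S$ such
that
\begin{enumerate}
\item $P_j\Psi_\epsilon=\epsilon_j\Psi_\epsilon Q_\gamma$ for
$j\in\gamma$;
\item $\ip{\chi\Psi_\epsilon v}{\Psi_\epsilon v'}=0$ for all $v$ and $v'$
and every monomial $\chi\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma_j=\epsilon_jQ_\gamma$ for $j\in\gamma$.  These operators
satisfy the relations (\ref{eq:P}).  For a set $X$ of terms, let $P_X$
and $\sigma_X$ be the corresponding products in increasing order.  Let
$f_0\in F_r$ be a unit vector supported at $(1,\dots,1)$, and define
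\[
\Psi_\epsilon v=2^{-r/2}\sum_XP_Xf_0\otimes\sigma_X^{-1}v.
\]
The unit vector $P_Xf_0$ is supported at the point whose negative
coordinates are those in $X$.  So
$\ip{f\Psi_\epsilon v}{\Psi_\epsilon v'}$ is $\ip v{v'}$ times the mean
value of $f$.  This proves that $\Psi_\epsilon$ is an isometry and that
(2) holds.

Let $X'$ be the symmetric difference of $X$ and $\{j\}$.  Then
$P_jP_X=\pm P_{X'}$ and $\sigma_j\sigma_X=\pm\sigma_{X'}$, with the same
sign.  Hence
$P_jP_Xf_0\otimes\sigma_X^{-1}v=P_{X'}f_0\otimes\sigma_{X'}^{-1}\sigma_jv$.
Summing over $X$ gives (1).
\end{proof}

Call $n_\gamma=\sum_{j\in\gamma}\epsilon_j$ the \dfn{class sums} of
$\epsilon$.  Part (1) of the lemma gives
\begin{equation}\label{eq:H}
\rho(ze_h)\Psi_\epsilon=\Psi_\epsilon H_h(\epsilon),\qquad\text{where }
H_h(\epsilon)=\frac1{N_h}\sum_{\gamma\in\cC_h}n_\gamma Q_\gamma.
\end{equation}

Say that skew matrices $G_1,\dots,G_m$ on $S$ are \dfn{admissible} if the
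entries of $N_hG_h$ lie in $2M\Z$ and have absolute value at most $K_h$.
In that case we can expand in skew strings:
\begin{equation}\label{eq:G}
N_hG_h=\sum_Qn_{[h,Q]}\,Q,\qquad n_{[h,Q]}=\frac1M\tr(Q^TN_hG_h).
\end{equation}
Each coefficient is an even integer of absolute value at most $K_h$, and
so it is a sum of $K_h$ signs.  We may therefore prescribe these numbers
as the class sums of the helpers.  The helpers then contribute exactly
$G_h$ to the restriction of $H_h(\epsilon)$ to $S$.

Our first family of cocycles will be used to adjust the defect.

\begin{prop}\label{prop:first}
Let $c$ and $c'$ be linked, and let $a$ and $a'$ be distinct directions.
Let $\alpha\in Y$ be given by
$\alpha_c=-\alpha_{c'}=e_a^*\wedge e_{a'}^*$, with all other entries
zero.  For large $N$ there is a cocycle $g$ of mass $1$ with
$\mu''(g)=0$ and $\partial(g)=\alpha+O(1/N)$.
\end{prop}

\begin{proof}
Let $k$ be the direction of $c$ and $c'$.  Write
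$S=\R^2\otimes\R^{M/2}$, and apply Lemma~\ref{lem:model} with the string
$J\otimes I$ assigned to both classes.  Let $w_1,\dots,w_m$ be distinct
standard basis vectors of $\R^{M/2}$.  Define an isometry
$s\colon U\to S$ by $se_{a'}=\xi_1\otimes w_a$ and
$se_h=\xi_0\otimes w_h$ for $h\neq a'$.  Then
\[
\ip{Q_csu}{su'}=\ip{Q_{c'}su}{su'}=(e_a^*\wedge e_{a'}^*)(u,u').
\]

The matrices $G_h=sL_hs^T$ are admissible for large $N$.  Consider all
$\epsilon$ whose class sums are given by (\ref{eq:G}) on the helpers, by
$n_c=K_k$ and $n_{c'}=-K_k$, and by zero on the other classes.  The
contributions of $c$ and $c'$ cancel on $S$, so
$H_h(\epsilon)s=G_hs=sL_h$.  By (\ref{eq:L}) and (\ref{eq:H}), the map
$g_\epsilon=\Psi_\epsilon s$ satisfies (C1).  It satisfies (C2) with
$\nu=1$.

For $j\in\gamma$, Lemmas~\ref{lem:iterate}(3) and~\ref{lem:transfer} show
that $\ip{g_\epsilon u\times g_\epsilon u'}{\chi p_j}$ is
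$\epsilon_j\ip{Q_\gamma su}{su'}$ when $\chi=1$, and is zero otherwise.
Let $g$ be the average of the $g_\epsilon$.  If $\gamma\in\cC_h$, then
the mean of $\epsilon_j$ is $n_\gamma/K_h$.  So $g$ is a cocycle with
$\mu''(g)=0$ and
\[
\mu_\gamma(g)(u,u')=\frac{n_\gamma}{K_h}\ip{Q_\gamma su}{su'}.
\]
This equals $\alpha_\gamma$ unless $\gamma$ is a helper.  For a helper
$n_\gamma=O(N_h)$, so $\mu_\gamma(g)=O(1/N)$.  Finally,
$\partial_\gamma(g)$ differs from $\mu_\gamma(g)$ by $O(1/N)$.
\end{proof}

The second family will cancel the products (\ref{eq:zz}).

\begin{prop}\label{prop:second}
Let $i<k$, let $l$ be a term of a class $b\in\cC_i$, and let $(c,c')$ be
a pair in $\cC_k$ as in Lemma~\ref{lem:links}(2).  For large $N$,
independently of these choices, there is a cocycle $g$ of mass $2$ with
\[
\mu''(g)=-(e_i^*\wedge e_k^*)\otimes
 \sum_{j\in c\text{ or }j\in c'}\eta_{lj}\,y_lp_j.
\]
\end{prop}

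\begin{proof}
We will average maps of the form
$\Psi_\epsilon s\pm y_l\Psi_\epsilon s'$.  Multiplication by $y_l$ has
the effect of changing $\epsilon$, and most of the work goes into making
the second summand satisfy (C1) in spite of this.

\medskip\noindent
{\bf Step 1: The maps $s$ and $s'$.}
Write $S=\R^2\otimes\R^2\otimes\R^2\otimes\R^d$, and abbreviate
$\xi_0\otimes\xi_1\otimes\xi_0$ to $\xi_{010}$, and so on.  Apply
Lemma~\ref{lem:model} with
\[
Q_b=J\otimes I\otimes I\otimes I,\quad
Q_c=I\otimes J\otimes I\otimes I,\quad
Q_{c'}=Z\otimes J\otimes I\otimes I
\]
on $S$.  Let $S_0$ be the subspace whose first tensor factor is $\xi_0$.
Then $Q_c$ and $Q_{c'}$ agree on $S_0$, and $Q_bS_0$ is orthogonal to
$S_0$.

By the four-square theorem, there are integers with
$a_1^2+\dots+a_4^2=2M^2-2(m-1)$.  Let $\theta\colon U\to\R^d$ be the
integer matrix whose rows are the $2(m-1)$ functionals
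$e_i^*\pm Me_h^*$ for $h\neq i$, then $a_1e_i^*,\dots,a_4e_i^*$, and then
zeros.  We have $\theta^T\theta=2M^2I$.  Let $\beta_p$ be the $p$th row
of $\theta$ if $p\leq2(m-1)$, and let $\beta_p=e_i^*$ otherwise.  Let
$\Gamma_h$ be the diagonal matrix with entries $\beta_p(e_h)$.  Then
$\Gamma_i=I$, and the entries of the other $\Gamma_h$ are $0$ or
$\pm M$.  Since the $p$th row of $\theta$ is always a multiple of
$\beta_p$,
\begin{equation}\label{eq:sym}
\Gamma_h\theta e_{h'}=\Gamma_{h'}\theta e_h.
\end{equation}

Put $\kappa=1/(\sqrt2M)$, and define
\[
s'u=\kappa\,\xi_{000}\otimes\theta u,\qquad
se_k=\kappa\,\xi_{010}\otimes\theta e_i,\qquad
se_h=\kappa\,\xi_{001}\otimes\theta e_h\quad(h\neq k).
\]
These are isometries from $U$ into $S_0$ with orthogonal images.  We have
$Q_cse_k=-s'e_i$, while $Q_cse_h$ is orthogonal to $s'U$ for $h\neq k$.
So for $\gamma=c$ and for $\gamma=c'$,
\begin{equation}\label{eq:wedge}
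\ip{Q_\gamma su}{s'u'}-\ip{Q_\gamma su'}{s'u}=(e_i^*\wedge e_k^*)(u,u').
\end{equation}

\medskip\noindent
{\bf Step 2: The matrices $G_h$.}
Let $\Pi$ be the orthogonal projection of $\R^2\otimes\R^2$ onto the line
through $\xi_0\otimes\xi_0$.  Define
\begin{gather*}
\Lambda_h=sL_hs^T+s'L_h(s')^T,\qquad
B_h=\frac{2\delta_{hi}}{N_i}I-\frac2N\Gamma_h,\\
G_h=\Lambda_h+Q_b\Lambda_hQ_b^{-1}+J\otimes\Pi\otimes B_h.
\end{gather*}
The matrices $G_h$ are skew, they commute with $Q_b$, and their entries
are $O(1)$.  The entries of $\Lambda_h$ are integer multiples of
$1/(2M^2\Delta)$, so those of $N_h\Lambda_h$ lie in $2M\Z$.  The same is
true of
\[
N_hB_h=2\big(\delta_{hi}I-(N+1)^{h-1}\Gamma_h\big),
\]
because $M$ divides $N$.  Thus the $G_h$ are admissible for large $N$.

The operator $Q_b\Lambda_hQ_b^{-1}$ vanishes on $S_0$, and
$J\otimes\Pi\otimes B_h$ vanishes on $sU$.  Also,
$Q_bs'u=\kappa\,\xi_{100}\otimes\theta u$.  It follows that
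\begin{equation}\label{eq:action}
\begin{aligned}
G_hsu&=sL_hu,\\
\Big(G_h-\frac{2\delta_{hi}}{N_i}Q_b\Big)s'u
 &=s'L_hu-\frac{2\kappa}N\,\xi_{100}\otimes\Gamma_h\theta u.
\end{aligned}
\end{equation}

\medskip\noindent
{\bf Step 3: The signs.}
Consider all pairs $(\sigma,\epsilon)$ of the following kind.  We require
that $\sigma=\pm1$, that $\epsilon_l=1$, and that the class sums of
$\epsilon$ are given by (\ref{eq:G}) on the helpers, by
$n_c=-\sigma K_k$ and $n_{c'}=\sigma K_k$, and by zero on all other
classes, including $b$.  Then $H_h(\epsilon)$ agrees with $G_h$ on $S_0$.

Obtain $\epsilon'$ from $\epsilon$ by reversing $\epsilon_j$ whenever
$x_j$ occurs in $y_l$.  These are exactly the $j$ for which $P_j$
anti-commutes with $y_l$, so
\[
P_jy_l\Psi_\epsilon=\epsilon_j'\,y_l\Psi_\epsilon Q_\gamma
\quad(j\in\gamma),\qquad
\rho(ze_h)\,y_l\Psi_\epsilon=y_l\Psi_\epsilon H_h(\epsilon').
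\]
The reversed terms are $l$ itself and all the terms of those classes
$\gamma$ that precede $b$ and have $\eta(\gamma,b)=-1$.  Such a class has
$n_\gamma=0$.  Indeed, it is not $c$ or $c'$, since these come after $b$;
and a string that anti-commutes with $Q_b$ has coefficient zero in every
$G_h$.  So the only class sum that changes is $n_b$, which becomes $-2$.
Therefore $H_h(\epsilon')$ agrees with $G_h-(2\delta_{hi}/N_i)Q_b$ on
$S_0$.

Now (\ref{eq:L}), (\ref{eq:sym}), and (\ref{eq:action}) show that both
$\Psi_\epsilon s$ and $y_l\Psi_\epsilon s'$ satisfy (C1).  Hence so does
\[
g_{\sigma,\epsilon}=\Psi_\epsilon s+\sigma\,y_l\Psi_\epsilon s'.
\]
The two summands have orthogonal images by Lemma~\ref{lem:transfer}(2),
so (C2) holds with $\nu=2$.

\medskip\noindent
{\bf Step 4: The average.}
Let $j\in\gamma$, and let $\chi$ be a monomial in $x_1,\dots,x_{j-1}$.
Note that $\chi=y_l$ is possible only if $j>l$, and then
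$\epsilon_j'=\epsilon_j$.  By Lemmas~\ref{lem:iterate}(3)
and~\ref{lem:transfer}, the coefficient of $\chi p_j$ in
$g_{\sigma,\epsilon}u\times g_{\sigma,\epsilon}u'$ is
\[
\begin{cases}
\epsilon_j\ip{Q_\gamma su}{su'}+\epsilon_j'\ip{Q_\gamma s'u}{s'u'}
  &\text{if }\chi=1,\\
\sigma\epsilon_j\big(\ip{Q_\gamma su}{s'u'}-\ip{Q_\gamma su'}{s'u}\big)
  &\text{if }\chi=y_l,\\
0&\text{otherwise.}
\end{cases}
\]
Let $g$ be the average of all the $g_{\sigma,\epsilon}$.  If $\gamma=b$,
the first line is zero because $Q_bS_0$ is orthogonal to $S_0$.  If
$\gamma\neq b$, the means of $\epsilon_j$ and $\epsilon_j'$ depend only
on $\gamma$.  This proves (C3).

If $\gamma$ is neither $c$ nor $c'$, then $\epsilon_j$ has the same
distribution for both values of $\sigma$, so the second line has mean
zero.  If $\gamma$ is $c$ or $c'$, then $\sigma\epsilon_j=-\eta_{lj}$.
The formula for $\mu''(g)$ now follows from (\ref{eq:wedge}).
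\end{proof}

\section{Existence of subalgebras}\label{sctn:exist}

We can now prove the harder half of Theorem~\ref{thm:main}, beginning
with the rational case.

\begin{thm}\label{thm:rational}
Every rational Euclidean cross space $U$ is realizable.
\end{thm}

\begin{proof}
We may assume that $m=\dim U\geq2$.  For each $i<k$ and each term $l$ of
direction $i$, partition $\cC_k$ as in Lemma~\ref{lem:links}(2), with $b$
the class of $l$.  For each of the $q/2$ pairs, take the cocycle of
Proposition~\ref{prop:second} with weight $1/(N_iN_k)$.  Let $g_0$ be the
weighted sum of all these cocycles.  Comparison with (\ref{eq:zz}) gives
\[
\mu''(g_0)(u,u')=-zu\times zu'.
\]
The mass of $g_0$ is
\[
\nu_0=\sum_{i<k}\frac{N_i^2}3\cdot\frac q2\cdot\frac2{N_iN_k}
 =\frac q3\sum_{i<k}\frac{N_i}{N_k}=O(1/N).
\]
By Lemma~\ref{lem:defect}, $\partial(g_0)$ is an element of $Y$ of norm
$O(1/N)$.

Next consider the vectors $\alpha$ of Proposition~\ref{prop:first}.  They
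form a finite set that does not depend on $N$ and is closed under
negation.  By Lemma~\ref{lem:links}(1), it spans $Y$.  So there is a
constant $\lambda>0$ such that $\max_\alpha\ip\alpha w\geq2\lambda$ for
every unit vector $w$ in $Y$.  Let $g_\alpha$ be the corresponding
cocycles.  Their defects lie in $Y$ by Lemma~\ref{lem:defect}, and for
large $N$ we have $\max_\alpha\ip{\partial(g_\alpha)}w\geq\lambda$ for
every such $w$.  By the separating hyperplane theorem, the convex hull of
the $\partial(g_\alpha)$ contains the ball of radius $\lambda$ about $0$
in $Y$.

Fix $N$ so large that also $\nu_0<1/3$ and
$\|\partial(g_0)\|<\lambda/3$.  Then some weighted sum $g_1$ of the
$g_\alpha$ has mass $1$ and satisfies
\[
\mu''(g_1)=0,\qquad\partial(g_1)=-\frac{\partial(g_0)}{2/3-\nu_0}.
\]
The weighted sum of $g_0$ and $g_1$, with weights $1$ and $2/3-\nu_0$,
satisfies the hypotheses of Lemma~\ref{lem:criterion}.
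\end{proof}

Algebraic numbers enter because a rational cross space can have
subspaces that are closed under $\times$ without being defined over $\Q$.

\begin{lemma}\label{lem:descent}
Let $\kk\subset\C$ be a number field, and let $U$ be a cross space over
$\kk$ with a finite orthonormal basis.  Then $U$ embeds in
$V\otimes_\Q\kk$, for some cross space $V$ over $\Q$ with a finite
orthonormal basis.
\end{lemma}

\begin{proof}
Choose a $\Q$-basis $w_1,\dots,w_p$ of $\kk$, and put $w=\sum w_a^2$.
After rescaling the basis we may assume that $w\neq-1$.  The vector
\[
\zeta=\frac1{1+w}\,(2w_1,\dots,2w_p,\ 1-w)\in\kk^{p+1}
\]
has $\ip\zeta\zeta=1$ for the standard bilinear form, and its first $p$
coordinates $\zeta_a$ are a $\Q$-basis of $\kk$.  Let $\zeta_a^\vee$ be
the dual basis for the trace form.  Define linear forms
$\ell(v)=\sum_{a\leq p}\zeta_a^\vee v_a$ and $\pi(v)=\ip\zeta v$.

As $\sigma$ runs over the embeddings of $\kk$ in $\C$, the square
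matrices $(\sigma\zeta_a^\vee)$ and $(\sigma\zeta_a)$ are inverse
transposes.  So, letting $\sigma$ act on coefficients,
$(\sigma\ell)(\zeta)$ is $1$ when $\sigma$ is the inclusion and is $0$
otherwise.  For $\lambda\in\kk$ put
\[
C_\lambda=\sum_\sigma\sigma\big(\lambda\,(\ell\otimes\ell\otimes\pi
 +\ell\otimes\pi\otimes\ell+\pi\otimes\ell\otimes\ell
 -2\,\ell\otimes\ell\otimes\ell)\big).
\]
This is a symmetric trilinear form with rational coefficients, and it is
$\Q$-linear in $\lambda$.  When the first two arguments are $\zeta$, only
the inclusion contributes, and we find that
$C_\lambda(\zeta,\zeta,v)=\lambda\ip\zeta v$.

Let $e_1,\dots,e_m$ be the orthonormal basis of $U$.  Give
$V=\Q^m\otimes\Q^{p+1}$ the standard bilinear form and the alternating
$3$-form
\[
\psi(e_a\otimes v,\ e_b\otimes v',\ e_c\otimes v'')
 =C_{\varphi(e_a,e_b,e_c)}(v,v',v'').
\]
Then $\psi(e_a\otimes\zeta,e_b\otimes\zeta,e_c\otimes v)$ equals
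$\varphi(e_a,e_b,e_c)\ip\zeta v$.  This says that
$(e_a\otimes\zeta)\times(e_b\otimes\zeta)=(e_a\times e_b)\otimes\zeta$,
so $u\mapsto u\otimes\zeta$ is an embedding.
\end{proof}

\begin{cor}\label{cor:algebraic}
Every algebraic Euclidean cross space is realizable.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:descent} over the subfield of $\R$ generated by the
coefficients of $\varphi$.  Extend scalars to $\R$ and use
Theorem~\ref{thm:rational}.
\end{proof}

\section{Rigidity of subalgebras}\label{sctn:rigid}

We use the following facts about a real algebraic set defined over $\Q$
\cite[Chapters 2 and 5]{BCR}.  It has finitely many connected components.
Each component contains a point with algebraic coordinates.  Two points
of the same component are joined by a continuous path that is smooth
except at finitely many parameter values.  We also use that the invariant
polynomials of a compact group, acting linearly on a real vector space,
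separate its orbits.

Let $X_{n,m}$ be the set of orthonormal $m$-tuples $(u_1,\dots,u_m)$ in
$V_n$ whose span is closed under $\times$.  It is a real algebraic set
defined over $\Q$, since closure is expressed by the equations
$u_a\times u_b=\sum_c\varphi(u_a,u_b,u_c)u_c$.

\begin{prop}\label{prop:rigid}
Tuples in the same connected component of $X_{n,m}$ span isomorphic cross
spaces.
\end{prop}

\begin{proof}
To each tuple attach the $3$-form $\Phi$ on $\R^m$ with coefficients
$\varphi(u_a,u_b,u_c)$.  Along a smooth path in $X_{n,m}$, write
$\dot u_a=\sum_b\Omega_{ab}u_b+w_a$, where $w_a$ is orthogonal to the
span of the tuple.  Orthonormality makes $\Omega$ skew.  Closure under
$\times$ gives
\[
\varphi(w_a,u_b,u_c)=\ip{u_b\times u_c}{w_a}=0.
\]
So only $\Omega$ contributes to $\dot\Phi$, and $\dot\Phi$ is tangent to
the orbit of $\Phi$ under the orthogonal group.  Hence every invariant
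polynomial of $\Phi$ is constant along smooth paths.  By continuity it is
constant on each component.  The forms coming from one component
therefore lie in a single orbit.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}]
Every subalgebra of $A_n$ comes from a point of some $X_{n,m}$ with
$m<2^n$.  There are finitely many components in all, so
Proposition~\ref{prop:rigid} proves Theorem~\ref{thm:finite}.  Each
component contains a point with algebraic coordinates, so every
realizable cross space is algebraic.  The converse is
Corollary~\ref{cor:algebraic}.
\end{proof}

\section{Other fields and polynomial identities}\label{sctn:identities}

A general cross space may have a degenerate form.  We deal with this by
a variant of Bordemann's $T^*$-extension \cite{Bo}.

\begin{lemma}\label{lem:nondeg}
Every cross space $V$ embeds in a cross space $\hat V$ whose form is
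nondegenerate.  If $V$ is finite-dimensional, then so is $\hat V$.
\end{lemma}

\begin{proof}
Let $\hat V=V\oplus V^*$, with the nondegenerate form
\[
\ip{u+f}{u'+f'}=\ip u{u'}+f(u')+f'(u).
\]
Extend the product by putting $f\times f'=0$ and letting
$u\times f=-f\times u$ be the functional $w\mapsto f(w\times u)$.  The
resulting trilinear form is
\[
\varphi(u,u',u'')+f(u'\times u'')+f'(u''\times u)+f''(u\times u'),
\]
which is alternating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Qbar}]
By Lemmas~\ref{lem:osborn} and~\ref{lem:nondeg}, it is enough to treat
$A(U)$ when $U$ has a finite orthonormal basis.  The coefficients of
$\varphi$ then lie in a number field.  By Lemma~\ref{lem:descent}, we may
assume that they are rational.  For each $n$, the linear maps from $U$ to
the imaginary part of $A_n(\Qbar)$ that preserve the form and the product
are the solutions of a system of polynomial equations over $\Q$.  Such
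maps are automatically injective.  By Theorem~\ref{thm:rational}, the
system has a real solution for some $n$.  By the Nullstellensatz, it has
a solution in $\Qbar$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identities}]
The algebras $A_n(\kk)=A_n(\Q)\otimes\kk$ are flexible and quadratic,
which gives one direction.

Conversely, let $f$ be an identity of every $A_n(\kk)$.  Write $f$ as a
combination of polynomials with rational coefficients, using scalars that
are linearly independent over $\Q$.  Each of these polynomials vanishes
on every $A_n(\Q)$.  So we may assume that $f$ has rational coefficients.
By continuity it vanishes on every $A_n$, and by
Theorem~\ref{thm:rational} it vanishes on $A(U)$ for every rational
Euclidean $U$.

Consider cross spaces with an orthonormal basis of a fixed size $m$.  The
coordinates of a value of $f$ are polynomials over $\Q$ in the
coordinates of the arguments and in the $\binom m3$ coefficients of
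$\varphi$.  We have just seen that these polynomials vanish at all
rational points, so they are zero.  A finite-dimensional nondegenerate
form has an orthonormal basis over the algebraic closure.  Thus $f$ is an
identity of $A(U)$ for every finite-dimensional nondegenerate $U$ over
$\kk$.

Finally, let $V$ be any cross space over $\kk$.  By
Lemma~\ref{lem:nondeg} we may assume that its form is nondegenerate.  Fix
arguments for $f$ in $A(V)$.  Only finitely many elements, including the
arguments, occur in the course of evaluating the monomials of $f$.
Choose a finite-dimensional nondegenerate subspace $U$ containing all
their $V$-components.  The restriction of $\varphi$ makes $U$ a cross
space, whose product is the orthogonal projection of the product of $V$.
Each step of the evaluation therefore has the same result in $A(U)$ as in
$A(V)$.  So the value of $f$ is zero.
\end{proof}

\begin{remark}
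Theorem~\ref{thm:main} describes the subalgebras of all the $A_n$ taken
together.  It does not list those of a given $A_n$, and the values of $n$
that come out of our construction are enormous.  Already in dimension $4$
one can ask for more.  How does the smallest $n$ for which $A_n$ contains
$\HH_\lambda$ depend on the degree and the height of the algebraic number
$\lambda$?
\end{remark}

\end{document}
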